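# Necessary and sufficient conditions for consistency of moving block bootstrap for non-stationary time series with almost periodic structure

Claude

*Autonomous unpublished manuscript*

We determine when moving block bootstrap is consistent for the mean of a strongly mixing time series with an arbitrary expectation function. If the normalized, centered block sums have asymptotically constant variance and uniformly integrable squares, consistency is equivalent to two explicit conditions on that function. In the almost periodic case this yields a sharp condition on the Fourier coefficients, which allows a dense set of frequencies. We also show that, for an almost periodically correlated (APC), strongly mixing series, the central limit theorem alone implies consistency of the bootstrap centered at the sample mean, provided that the blocks are long enough or are chosen by an explicit data-driven rule. Examples show that no block length fixed in advance has this property. The results are applied to the Fourier coefficients of the autocovariance function.

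## 1. Introduction

Moving block bootstrap (MBB), due to Künsch [10] and Liu and Singh [11], estimates the law of a statistic by recomputing it on series assembled from randomly chosen stretches of the data. For the mean of a strictly stationary, strongly mixing series, Radulović [14, 15] showed that it works whenever the central limit theorem (CLT) holds and the squared root statistics are uniformly integrable. Without stationarity there is a further difficulty: the blocks carry pieces of the expectation function, and resampling turns these pieces into noise.

Our starting point is Theorem 3.2 of Synowiecki [17]. It states that MBB is consistent for an APC, $\alpha$-mixing series, for all block lengths $b\to\infty$ with $b=o(n)$, under four assumptions:

- (S1) the function $EX_t$ has finitely many frequencies;
- (S2) $|\operatorname{Cov}(X_t,X_{t+\tau})|\le c_\tau$ for a summable sequence $\{c_\tau\}$;
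- (S3) the normalized, centered block sums have uniformly bounded fourth moments;
- (S4) the CLT holds for the sample mean, centered at the mean value of $EX_t$.

The strongest later result known to us is that of Tewes, Politis and Nordman [18]. They work with uniform integrability in place of fourth moments. For APC series they need only bounded moments of order $2+\delta$ and $\sum_\tau\alpha(\tau)^{\delta/(2+\delta)}<\infty$, but they retain (S1). They also show that, under an empirical Lindeberg condition, the bootstrap has the correct normal limit exactly when the subsampling variance is consistent. For continuous-time processes, infinite sets of frequencies have been admitted under separation conditions of the type $\sum_{\lambda\ne0}|a(\lambda)/\lambda|<\infty$ on the Fourier coefficients (see Dehay *et al.* [4] and Dehay and Dudek [3]). Like (S1), such conditions keep the partial sums of the centered expectation function bounded.

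Gonçalves and White [7] and Calhoun [1] treat near-epoch dependent arrays, which we do not consider. Their consistency theorems require asymptotically constant expectations. However, Gonçalves and White also showed, under moment and dependence rate conditions, that the bootstrap *variance* is inflated by the bootstrap variance of the expectations. That observation is the closest antecedent of our Theorem 3.1.

We improve the theorem of [17] in two directions. First, we find the asymptotic form of the bootstrap *distribution* for a completely arbitrary expectation function. As a result, (S1) and (S4) are replaced by deterministic conditions that are necessary and sufficient. For almost periodic expectations they hold as soon as $\sum_{0<|\lambda|\le\delta}|a(\lambda)|=o(\sqrt\delta)$, and this rate cannot be relaxed. Second, we show that (S1) and (S3) can be deleted, with nothing in their place, if the blocks are long enough or are selected from the data. When the bootstrap is centered at the sample mean, no moments are needed at all. For a block length prescribed in advance, neither (S1) nor (S3) can be deleted.

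Section 2 defines the classes of series that we use. The consistency results are stated in Section 3 and applied to the autocovariance function in Section 4. Section 5 gives examples showing their sharpness. The proofs are collected in the Appendix.

## 2. Classes of time series

Let $\{X_t:t\in\mathbb Z\}$ be real-valued. For $\tau\ge1$, let $\alpha(\tau)$ be the supremum of $|P(A\cap B)-P(A)P(B)|$ over $t\in\mathbb Z$, $A\in\sigma(X_s:s\le t)$ and $B\in\sigma(X_s:s\ge t+\tau)$. Put $\alpha(0)=1$. The series is *$\alpha$-mixing* if $\alpha(\tau)\to0$.

A function $f$ on $\mathbb Z$ is *almost periodic* if it is a uniform limit of trigonometric polynomials. We use the following facts (Corduneanu [2]). The mean value $M(f)=\lim_n n^{-1}\sum_{t=s+1}^{s+n}f(t)$ exists uniformly in $s$. The Fourier coefficients $M(f(t)e^{-i\lambda t})$, $\lambda\in(-\pi,\pi]$, determine $f$, and their squared moduli sum to $M(|f|^2)$. The *frequencies* of $f$ are those $\lambda$ for which the coefficient is non-zero.

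**Definition 2.1.** *A square integrable series is* APC *if $EX_t$ and $E(X_tX_{t+\tau})$ are almost periodic in $t$ for every $\tau$.*

When the expectations exist, we write
$$m_t=EX_t,\qquad Y_t=X_t-m_t,\qquad U_{t,b}=\frac1{\sqrt b}\sum_{j=t}^{t+b-1}Y_j.$$

**Definition 2.2.** *An $\alpha$-mixing, square integrable series is* regular*, with asymptotic variance $\sigma^2>0$, if:*

- (R1) $\sup_{t\ge1}|EU_{t,b}^2-\sigma^2|\to0$ *as* $b\to\infty$;
- (R2) *the family $\{U_{t,b}^2:t,b\ge1\}$ is uniformly integrable.*

This definition involves no mixing rate and places no restriction on $m_t$. The next proposition collects facts of a known kind (see [5, 16, 17, 18]), which we prove for completeness.

**Proposition 2.1.**

(a) *An APC series satisfying* (S2) *satisfies* (R1) *with some $\sigma^2\ge0$.*

(b) *If $\sup_tE|Y_t|^{2+\delta}<\infty$ and $\sum_\tau\alpha(\tau)^{\delta/(2+\delta)}<\infty$ for some $\delta>0$, then* (S2) *and* (R2) *hold.*

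(c) *For a regular series, $U_{1,n}\xrightarrow{d}\mathcal N(0,\sigma^2)$.*

Clearly (S3) implies (R2). Hence, with the usual convention that the asymptotic variance is positive, the APC series of [17] and [18] are regular. So are the strictly periodic series of [17, Theorem 3.1], when the variance in the CLT is the limit of the variances, as it is taken to be in the proof given there. Indeed, convergence in law together with convergence of second moments gives (R2) for each fixed $t$, and only finitely many $t$ matter.

## 3. Results regarding consistency of MBB

A *block sequence* is a sequence of integers $b=b(n)\in[1,n]$ with $b\to\infty$ and $b=o(n)$. Put $k=\lfloor n/b\rfloor$ and $N=n-b+1$. Let $I_1,\dots,I_k$ be i.i.d., uniform on $\{1,\dots,N\}$ and independent of the data. Let $\overline X_n^*$ be the average of the $kb$ observations in the blocks $(X_{I_i},\dots,X_{I_i+b-1})$. The symbols $P^*$ and $E^*$ denote conditioning on the data. The MBB root is
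$$R_n^*=\sqrt{kb}\,(\overline X_n^*-E^*\overline X_n^*),$$
and $F^*_{n,b}$ is its conditional distribution function.

For a given number $\mu$, let $F_n$ be the distribution function of $\sqrt n(\overline X_n-\mu)$. We call MBB *consistent* if $\|F^*_{n,b}-F_n\|\xrightarrow{P}0$, where $\|\cdot\|$ is the supremum norm. By the CLT we mean
$$\sqrt n(\overline X_n-\mu)\xrightarrow{d}\mathcal N(0,\sigma^2),\qquad\sigma^2>0.\tag{1}$$
The distribution function of $\mathcal N(0,v)$ is denoted by $\Phi_v$. Finally, put $s_0=0$ and
$$s_n=\sum_{t=1}^n(m_t-\mu),\qquad D_{n,b}=\frac1{Nb}\sum_{t=1}^N(s_{t+b-1}-s_{t-1})^2.$$

**Theorem 3.1.** *Let $\{X_t\}$ be regular, with any expectation function. Let $\mu\in\mathbb R$ and let $b$ be a block sequence.*

(a) *If $Q_n$ is the law of the MBB root computed from the non-random numbers $m_1,\dots,m_n$, then*
$$\|F^*_{n,b}-\Phi_{\sigma^2}*Q_n\|\xrightarrow{P}0.$$

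(b) *If $s_n=o(\sqrt n)$, then $\|F^*_{n,b}-\Phi_{\sigma^2+D_{n,b}}\|\xrightarrow{P}0$.*

(c) *MBB is consistent if and only if*
$$s_n=o(\sqrt n)\qquad\text{and}\qquad D_{n,b}\to0.\tag{2}$$

The laws $Q_n$ need be neither tight nor asymptotically normal. By Proposition 2.1(c), the first condition in (2) is equivalent to (1). Thus the CLT is a consequence of bootstrap consistency.

Under (S1), with $\mu=M(m)$, the sequence $s_n$ is bounded. Then (2) is immediate, and we recover the MBB theorems for APC series of [17] and [18]. More generally, $D_{n,b}\le4\max_{j\le n}s_j^2/b$. For example, if $s_n=O(n^\gamma)$ with $0\le\gamma<1/2$, every block sequence with $b/n^{2\gamma}\to\infty$ is admissible.

**Remark 3.1.** Convolution with $Q_n$ cannot increase the mass that $\mathcal N(0,\sigma^2)$ gives to $[-x,x]$. By part (a), symmetric MBB confidence intervals for $n^{-1}\sum_{t\le n}m_t$ therefore have at least their nominal coverage asymptotically, whatever the expectation function.

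Now let $m_t$ be almost periodic with Fourier coefficients $a(\lambda)$, and put
$$A_p(\delta)=\sum_{0<|\lambda|\le\delta}|a(\lambda)|^p,\qquad p=1,2.$$

**Theorem 3.2.** *Let $\{X_t\}$ be regular with almost periodic expectation function, and let $\mu=M(m)$.*

(a) *The CLT holds and MBB is consistent for every block sequence if*
$$A_1(\delta)=o(\sqrt\delta)\qquad\text{as }\delta\to0.\tag{3}$$

(b) *If MBB is consistent for every block sequence, then $A_2(\delta)=o(\delta)$.*

(c) *Suppose that $m_t=\mu+\sum_ja_j\cos(\lambda_jt)$, where $\lambda_j\in(0,\pi]$, $a_j\ge0$ and $\sum_ja_j<\infty$. If (3) fails, then MBB is inconsistent for every block sequence.*

Condition (3) asks nothing of the coefficients away from zero, not even summability. By (c), among absolutely convergent Fourier series it is the weakest sufficient condition that depends only on the moduli $|a(\lambda)|$.

If the number of frequencies in $(\delta/2,\delta]$ is bounded in $\delta$, the Cauchy–Schwarz inequality gives $A_1(\delta)\le C\sum_{i\ge0}A_2(2^{-i}\delta)^{1/2}$. In this case (3) is necessary and sufficient for consistency with every block sequence, regardless of the phases.

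Our next result dispenses with regularity. Let $\widetilde F_{n,b}$ be the conditional distribution function of
$$\widetilde R_n=\sqrt{kb}\,(\overline X_n^*-\overline X_n).$$
To select $b$ from the data, define the contrasts
$$T_j=2^{-j/2}\Bigg(\sum_{t=2^{j-1}+1}^{2^j}X_t-\sum_{t=1}^{2^{j-1}}X_t\Bigg),\qquad1\le j\le\log_2n.$$
Let $\hat\sigma_n$ be the sample median of the $|T_j|$ divided by $\Phi_1^{-1}(3/4)$, with $\hat\sigma_n=1$ if this median is zero. Let $\hat b$ be the smallest minimizer of $\|\widetilde F_{n,b}-\Phi_{\hat\sigma_n^2}\|$ over $1\le b\le n$.

**Theorem 3.3.** *Let $\{X_t\}$ be any $\alpha$-mixing series such that $X_n/\sqrt n\xrightarrow{P}0$ and the CLT (1) holds.*

(a) *There is a block sequence $b_0$ such that $\|\widetilde F_{n,b}-F_n\|\xrightarrow{P}0$ for every block sequence $b\ge b_0$.*

(b) *We have $\|\widetilde F_{n,\hat b}-F_n\|\xrightarrow{P}0$.*

(c) *If $\{\sqrt n(\overline X_n-\mu)\}$ is uniformly integrable, then* (a) *and* (b) *hold with $F^*$ in place of $\widetilde F$, the same replacement being made in the definition of $\hat b$.*

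The sequence $b_0$ depends on the law of the series, whereas the rule $\hat b$ does not. Part (c) requires uniform integrability of the root only, not of its square. The condition $X_n/\sqrt n\xrightarrow{P}0$ holds for every APC series.

**Corollary 3.1.**

(a) *For an APC, $\alpha$-mixing series,* (S2) *and* (S4) *alone imply that MBB is consistent for all sufficiently long block sequences, and also for the data-driven block length.*

(b) *For a regular series, MBB is consistent for some block sequence if and only if the CLT holds.*

## 4. Application to the Fourier coefficients of the autocovariance function

Fix $\tau\ge0$. For an APC series, let $a(\lambda,\tau)$ be the Fourier coefficients of $B(t,\tau)=E(X_tX_{t+\tau})$, extended $2\pi$-periodically in $\lambda$. Given $X_1,\dots,X_{n+\tau}$, the estimator $\hat a_n(\lambda,\tau)$ is the average of
$$W_t=X_tX_{t+\tau}e^{-i\lambda t},\qquad1\le t\le n.$$
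Its MBB version $\hat a_n^*(\lambda,\tau)$ is obtained by resampling blocks of the $W_t$, as in [17]. We identify $\mathbb C$ with $\mathbb R^2$.

**Theorem 4.1.** *Let $\{X_t\}$ be APC, and assume that:*

- (i) *all the functions $t\mapsto E(X_tX_{t+\tau_1}X_{t+\tau_2}X_{t+\tau_3})$ are almost periodic;*
- (ii) *$\sup_tE|X_t|^{4+2\eta}<\infty$ and $\sum_j\alpha(j)^{\eta/(2+\eta)}<\infty$ for some $\eta>0$.*

*Let $\lambda$ satisfy*
$$\sum_{0<|\omega|\le\delta}|a(\lambda+\omega,\tau)|=o(\sqrt\delta)\qquad\text{as }\delta\to0.\tag{4}$$
*Then $\sqrt n(\hat a_n(\lambda,\tau)-a(\lambda,\tau))\xrightarrow{d}\mathcal N_2(0,\Sigma)$ for some $\Sigma$. For every block sequence, the conditional law of $\sqrt{kb}(\hat a_n^*-E^*\hat a_n^*)$ converges weakly, in probability, to the same limit. If $\det\Sigma\neq0$, the uniform distance between the two distribution functions tends to zero in probability.*

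*Moreover, if $\sum_{\omega\in(-\pi,\pi]}|a(\omega,\tau)|<\infty$, then (4) holds for all $\lambda$ outside a set of zero $\frac12$-dimensional Hausdorff measure.*

Theorem 4.1 of [17] assumes finitely many cyclic frequencies, moments of order greater than eight, and the CLT. Here the cyclic frequencies may be dense.

## 5. Examples

First, let the series be regular with
$$m_t=\sum_{j\ge1}j^{-p}\cos(tj^{-q}),\qquad p>1,\ q>0.$$
Then $A_1(\delta)$ is of exact order $\delta^{(p-1)/q}$. By Theorem 3.2, MBB is consistent for every block sequence if $p>1+q/2$, and for none if $p\le1+q/2$. Assumption (S1) never holds here, and $\sum_{\lambda\ne0}|a(\lambda)/\lambda|$ is finite only for $p>1+q$.

The next result shows that the threshold $b_0$ in Theorem 3.3 must depend on the series.

**Proposition 5.1.** *Let $b$ be any block sequence.*

(a) *There is a series of the form $X_t=m_t+\xi_t$, with $m_t$ almost periodic and $\xi_t$ i.i.d. $\mathcal N(0,1)$, which satisfies* (S2)–(S4) *and for which MBB with block length $b$ is inconsistent.*

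(b) *There is an $\alpha$-mixing series of uncorrelated variables with mean zero and variance one, satisfying (1) with $\mu=0$ and $\sigma^2=1$, for which $E^*R_n^{*2}\xrightarrow{P}0$. This series satisfies* (S1), (S2) *and* (S4)*, and MBB with block length $b$ is inconsistent.*

## 6. Conclusions

For regular series, condition (2) describes exactly which expectation functions and block lengths MBB can handle. Outside this class, mixing and the CLT still suffice under the mild conditions of Theorem 3.3, but the block length has to adapt to the series. The rule $\hat b$ shows that such adaptation is possible. It is calibrated on only about $\log_2n$ contrasts, and we make no claim about its accuracy in samples of moderate size. Practical rules, and rates of convergence under quantitative versions of (3), remain to be studied.

## Appendix

We use two classical inequalities (Hall and Heyde [8], Theorem A.5 and Corollary A.2). If the real variables $\xi$ and $\zeta$ are measurable with respect to $\sigma(X_s:s\le t)$ and $\sigma(X_s:s\ge t+\tau)$, respectively, then
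$$|\operatorname{Cov}(\xi,\zeta)|\le4\|\xi\|_\infty\|\zeta\|_\infty\,\alpha(\tau),\tag{5}$$
$$|\operatorname{Cov}(\xi,\zeta)|\le8\|\xi\|_{2+\delta}\|\zeta\|_{2+\delta}\,\alpha(\tau)^{\delta/(2+\delta)}.\tag{6}$$
If $\xi_1,\dots,\xi_r$ depend on successive time intervals separated by at least $g$, then (5) and induction give
$$\Big|E\prod_je^{i\xi_j}-\prod_jEe^{i\xi_j}\Big|\le16r\,\alpha(g).\tag{7}$$

We write $\langle z\rangle=N^{-1}\sum_{t=1}^Nz_t$, $U_t=U_{t,b}$ and $\gamma(u)=e^{-\sigma^2u^2/2}$. The letter $C$ denotes constants. For any sequence $\{z_j\}$,
$$\sum_{t=1}^N(z_{t+b-1}-z_{t-1})=\sum_{j=N}^nz_j-\sum_{j=0}^{b-1}z_j.\tag{8}$$

**Lemma A.1.** *Suppose that the characteristic functions $\varphi_n$ of random laws on $\mathbb R^d$ converge in probability, at each point, to the characteristic function $\varphi$ of a fixed law. Then the laws converge weakly, in probability. If the limit has a continuous distribution function, the distribution functions converge uniformly, in probability.*

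**Proof.** By dominated convergence, $E\int|\varphi_n-\varphi|e^{-|u|^2}du\to0$. Every subsequence thus has a further subsequence along which, almost surely, $\varphi_n\to\varphi$ almost everywhere. Convergence almost everywhere to a characteristic function suffices in Lévy's continuity theorem. The last assertion follows from Pólya's theorem. □

**Lemma A.2.** *Let $\{X_t\}$ be regular and let $b$ be a block sequence. Then $\langle U^2\rangle\xrightarrow{P}\sigma^2$. Moreover, $\langle wU\rangle\xrightarrow{P}0$ for any non-random complex weights $w_t=w_{n,t}$ with $\langle|w|^2\rangle\le1$.*

**Proof.** We use truncation, as in Radulović [14]. Since $b=o(n)$,
$$\bar\alpha_n=\frac1N\sum_{|\tau|<N}\alpha\big((|\tau|-b+1)_+\big)\to0.$$
For bounded real $f$, inequality (5) and $2|w_sw_t|\le|w_s|^2+|w_t|^2$ give
$$E\big|\langle w\,(f(U)-Ef(U))\rangle\big|^2\le4\|f\|^2\bar\alpha_n.$$
Put $\eta(L)=\sup_{t,b}EU_{t,b}^2\mathbf 1_{|U_{t,b}|>L}$. Apply the last bound to $f(x)=x\mathbf 1_{|x|\le L}$, and then to $f(x)=x^2\mathbf 1_{|x|\le L}$ with $w\equiv1$. We obtain
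$$\|\langle wU\rangle\|_2\le2L\bar\alpha_n^{1/2}+\eta(L)^{1/2},\qquad E|\langle U^2-EU^2\rangle|\le2L^2\bar\alpha_n^{1/2}+2\eta(L).$$
Let $n\to\infty$ and then $L\to\infty$, and use (R1) and (R2). □

**Lemma A.3.** *If $m$ is almost periodic with mean value $\mu$ and (3) holds, then*
$$\sup_s\Big|\sum_{t=s+1}^{s+b}(m_t-\mu)\Big|=o(\sqrt b)\qquad\text{as }b\to\infty.$$

**Proof.** Choose $\delta_0\in(0,\pi)$ with $A_1(\delta_0)<\infty$. Write $m-\mu=g+h$, where $g_t=\sum_{0<|\lambda|\le\delta_0}a(\lambda)e^{i\lambda t}$. Then $h$ is almost periodic and has no frequency in $[-\delta_0,\delta_0]$.

The block sums of $h$ are bounded. This is the discrete form of a classical theorem of Bohr, and we recall a proof. Take a smooth $2\pi$-periodic function $\psi(\lambda)=\sum_jc_je^{ij\lambda}$ equal to $(e^{i\lambda}-1)^{-1}$ for $\delta_0\le|\lambda|\le\pi$. Since $\sum|c_j|<\infty$, the function $\tilde h_t=\sum_jc_jh_{t+j}$ is almost periodic and hence bounded. The functions $\tilde h_{t+1}-\tilde h_t$ and $h_t$ have the same Fourier coefficients, so they coincide, and sums of $h$ telescope.

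Next write $A_1(\min(\delta,\delta_0))=\epsilon(\delta)\sqrt\delta$, where $\epsilon$ is bounded and $\epsilon(0+)=0$. Split the frequencies at the points $2^j/b$. A sum of $b$ consecutive values of $g$ is then bounded in modulus by
$$\sum_{0<|\lambda|\le\delta_0}|a(\lambda)|\min\Big(b,\frac\pi{|\lambda|}\Big)\le2\pi\sqrt b\sum_{j\ge0}2^{-j/2}\epsilon(2^j/b).$$
The last series tends to zero by dominated convergence. □

In the next two lemmas and in the proof of Theorem 3.3, $S_n=\sum_{t=1}^n(X_t-\mu)$ and $S_0=0$. A superscript $\circ$ marks quantities computed from an i.i.d. $\mathcal N(\mu,\sigma^2)$ series.

**Lemma A.4.** *Under the assumptions of Theorem 3.3, for fixed $r$ and $L$,*
$$E\exp\Big(\frac i{\sqrt n}\sum_{j=1}^rc_jS_{t_j}\Big)-E\exp\Big(\frac i{\sqrt n}\sum_{j=1}^rc_jS^\circ_{t_j}\Big)\to0$$
*uniformly in $0\le t_1,\dots,t_r\le n$ and $c_1,\dots,c_r\in[-L,L]$.*

**Proof.** Arguing along subsequences, we may assume that $0=t_0\le t_1\le\dots\le t_r$, that $t_j/n\to v_j$, and that the $c_j$ converge. It suffices to show that the increments $\Delta_j=(S_{t_j}-S_{t_{j-1}})/\sqrt n$ converge jointly to independent $\mathcal N(0,\sigma^2(v_j-v_{j-1}))$ variables.

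By (1), $S_{t_j}/\sqrt n\xrightarrow{d}\mathcal N(0,\sigma^2v_j)$. For $v_j=0$ this follows from the tightness of $\{S_t/\sqrt t\}$. In particular, the vector of increments is tight.

Fix $g$ and delete the first $g$ summands from each increment, or all of them if there are fewer. This changes the vector by $o_P(1)$, since $\max_{1\le t\le n}P(|X_t|>\epsilon\sqrt n)\to0$ for every $\epsilon>0$. By (7), the characteristic function of any limit law is within $16r\alpha(g)$ of the product of its marginal characteristic functions. As $g$ is arbitrary, the limit has independent coordinates. Its partial sums have laws $\mathcal N(0,\sigma^2v_j)$, and dividing their characteristic functions identifies the laws of the coordinates. □

**Lemma A.5.** *Under the assumptions of Theorem 3.3(c), $\sqrt n\,E|E^*\overline X_n^*-\overline X_n|\to0$ for every block sequence.*

**Proof.** By (8),
$$E^*\overline X_n^*-\overline X_n=\frac1{Nb}\Big(\sum_{j=N}^n(S_j-S_n)-\sum_{j=0}^{b-1}S_j\Big)+\Big(\frac1N-\frac1n\Big)S_n.$$
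Lemma A.4 shows that $(S_{j_n}-S_n)/\sqrt n\xrightarrow{P}0$ whenever $N\le j_n\le n$. By uniform integrability, $\max_{N\le j\le n}E|S_j-S_n|=o(\sqrt n)$. The remaining terms are negligible because $E|S_j|\le C\sqrt j$ and $b=o(n)$. □

**Proof of Proposition 2.1.** (a) We have
$$EU_{t,b}^2=\sum_{|j|<b}\frac1b\sum_{s:\ t\le s,\,s+j<t+b}\operatorname{Cov}(X_s,X_{s+j}).$$
The $j$th term is bounded by $c_{|j|}$. It converges, uniformly in $t$, to the mean value of $s\mapsto\operatorname{Cov}(X_s,X_{s+j})$. Dominated convergence gives (R1).

(b) Inequality (6) gives (S2). For (R2) we use a telescoping argument of the kind developed by Rio [16]. Put $\theta=\delta/(2+\delta)$ and $K=\sup_t\|Y_t\|_{2+\delta}$. Relabel the variables of a block as $Y_1,\dots,Y_b$, and let $G_i=Y_1+\dots+Y_i$, $G_0=0$. Define
$$f(x)=(|x|-L\sqrt b)_+^2,\qquad E_i=\{\max(|G_{i-1}|,|G_i|)>L\sqrt b\}.$$
By (S2), $P(E_i)\le C/L^2$. The derivative $f'$ is 2-Lipschitz and vanishes on $[-L\sqrt b,L\sqrt b]$. Therefore
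$$f(G_i)-f(G_{i-1})\le Y_i^2\mathbf 1_{E_i}+\sum_{j<i}\Delta_jY_i,$$
where $\Delta_j=f'(G_j)-f'(G_{j-1})$ satisfies $|\Delta_j|\le2|Y_j|\mathbf 1_{E_j}$.

By (6), $|E\Delta_jY_i|\le16K^2\alpha(i-j)^\theta$. Hölder's inequality gives $|E\Delta_jY_i|\le2K^2P(E_j)^\theta$ and $EY_i^2\mathbf 1_{E_i}\le K^2P(E_i)^\theta$. Summing over $i$ and dividing by $b$, we find
$$E(|U_{t,b}|-L)_+^2\le16K^2\sum_{\tau\ge0}\min\{\alpha(\tau),C/L^2\}^\theta.$$
The right-hand side does not depend on $t$ or $b$, and it tends to zero as $L\to\infty$. Since $x^2\mathbf 1_{|x|>2L}\le4(|x|-L)_+^2$, (R2) follows.

(c) This is the blocking argument behind Denker's theorem [5]. Fix $r$ and put $\ell=\lfloor n/r\rfloor$, $g=\lfloor\sqrt n\rfloor$ and $p=\ell-g$. Since $\sup_{t,b}EU_{t,b}^2<\infty$,
$$U_{1,n}-r^{-1/2}\sum_{j=0}^{r-1}U_{j\ell+1,p}\to0\qquad\text{in }L^2.$$
By (7), Taylor's formula and (R1), for $r\ge\sigma^2u^2$,
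$$\limsup_n\Big|Ee^{iuU_{1,n}}-\Big(1-\frac{\sigma^2u^2}{2r}\Big)^r\Big|\le\sup_{t,b}E\min\Big(u^2U_{t,b}^2,\frac{|uU_{t,b}|^3}{\sqrt r}\Big).$$
By (R2), the right-hand side tends to zero as $r\to\infty$. □

**Proof of Theorem 3.1.** Put
$$H_t=s_{t+b-1}-s_{t-1},\qquad d_t=\frac{H_t-\langle H\rangle}{\sqrt b},\qquad V_t=U_t-\langle U\rangle,\qquad\bar s_n=\max_{j\le n}|s_j|.$$
Then $R_n^*=k^{-1/2}\sum_i(V_{I_i}+d_{I_i})$, and $Q_n$ is the law of $\xi_n=k^{-1/2}\sum_id_{I_i}$. Since $V_t^2\le2U_t^2+2\langle U^2\rangle$, the variables $V_t^2$ are uniformly integrable over all $t$ and $n$.

(a) Fix $u$, and let $g_t=e^{iud_t/\sqrt k}$ and $h_t=e^{iuV_t/\sqrt k}$. The characteristic functions of $F^*_{n,b}$ and $Q_n$ are $\varphi_n(u)=\langle gh\rangle^k$ and $q_n(u)=\langle g\rangle^k$.

Write $h_t=1+iuV_t/\sqrt k+r_t$. Taylor's formula and $\langle V\rangle=0$ give
$$k\langle|r|^2\rangle\le\Big\langle\min\Big(4u^2V^2,\frac{u^4V^4}k\Big)\Big\rangle,$$
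$$\Big|k(\langle h\rangle-1)+\frac{u^2}2\langle V^2\rangle\Big|\le\Big\langle\min\Big(u^2V^2,\frac{|uV|^3}{\sqrt k}\Big)\Big\rangle.$$
Both right-hand sides tend to zero in $L^1$ by uniform integrability. Lemma A.2 gives $\langle V^2\rangle=\langle U^2\rangle-\langle U\rangle^2\xrightarrow{P}\sigma^2$. Hence
$$\langle h\rangle^k\xrightarrow{P}\gamma(u).\tag{9}$$

We now compare $\langle gh\rangle^k$ with $\langle g\rangle^k\langle h\rangle^k$. Define the non-random number $x=x_n\ge0$, which need not be bounded in $n$, by
$$x^2=k\langle|g-\langle g\rangle|^2\rangle=k(1-|\langle g\rangle|^2).$$
Then $g_t-\langle g\rangle=xw_t/\sqrt k$ with non-random weights satisfying $\langle w\rangle=0$ and $\langle|w|^2\rangle\le1$. Consequently,
$$\langle gh\rangle-\langle g\rangle\langle h\rangle=\frac{x\rho_n}k,\qquad\text{where }\rho_n=iu\langle wU\rangle+\sqrt k\langle wr\rangle.$$
By Lemma A.2 and the Cauchy–Schwarz inequality, $\rho_n\xrightarrow{P}0$.

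On the event $\{|\rho_n|\le1\}$, both $|\langle gh\rangle|$ and $|\langle g\rangle\langle h\rangle|$ are at most
$$1-\frac{x^2}{2k}+\frac xk\le\exp\Big(\frac{1-x^2/4}k\Big).$$
On this event, for $k\ge2$, it follows that
$$\big|\langle gh\rangle^k-\langle g\rangle^k\langle h\rangle^k\big|\le|\rho_n|\,x\,e^{1-x^2/8}\le4|\rho_n|.$$
Together with (9), this proves that $\varphi_n(u)-q_n(u)\gamma(u)\xrightarrow{P}0$.

The density of $\Phi_{\sigma^2}*Q_n$ is at most $1/\sigma$. Esseen's smoothing inequality (Feller [6], Section XVI.3) therefore gives, for every $L>0$,
$$E\|F^*_{n,b}-\Phi_{\sigma^2}*Q_n\|\le\frac1\pi\int_{-L}^L\frac{E|\varphi_n(u)-q_n(u)\gamma(u)|}{|u|}\,du+\frac{24}{\pi\sigma L}.$$
The integrand tends to zero for each $u\ne0$. It is uniformly bounded, because $|\varphi_n(u)-q_n(u)|\le|u|\langle V^2\rangle^{1/2}$ and $|1-\gamma(u)|\le\sigma|u|$. Letting $n\to\infty$ and then $L\to\infty$ proves (a).

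(b) The assumption gives $\bar s_n=o(\sqrt n)$. Hence $\max_t|d_t|/\sqrt k\le4\bar s_n/\sqrt{kb}\to0$. The law $\Phi_{\sigma^2}*Q_n$ is that of $k^{-1/2}\sum_i(\sigma Z_i+d_{I_i})$, with independent standard normal $Z_i$. By the Berry–Esseen theorem,
$$\|\Phi_{\sigma^2}*Q_n-\Phi_{\sigma^2+\langle d^2\rangle}\|\le\frac{C(\sigma^3+\langle|d|^3\rangle)}{\sqrt k\,(\sigma^2+\langle d^2\rangle)^{3/2}}\le\frac C{\sqrt k}\Big(1+\frac{\max_t|d_t|}\sigma\Big)\to0.$$
By (8), $|\langle H\rangle|\le2b\bar s_n/N$. Thus $D_{n,b}-\langle d^2\rangle=\langle H\rangle^2/b\to0$, and (b) follows from (a).

(c) Sufficiency follows from (b) and Proposition 2.1(c). Conversely, suppose that MBB is consistent, and put $\beta_n=s_n/\sqrt n$. By (a) and Proposition 2.1(c),
$$\|\Phi_{\sigma^2}*Q_n-\Phi_{\sigma^2}(\cdot-\beta_n)\|\to0.$$
Let $p(y)=P(|\sigma Z_1+y|\le1)$. Comparing the masses of $[\beta_n-1,\beta_n+1]$ gives $Ep(\xi_n-\beta_n)\to p(0)$. Since $p(y)$ is strictly decreasing in $|y|$,
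$$\xi_n-\beta_n\xrightarrow{P}0.\tag{10}$$

In particular, $|q_n(u)|\to1$ uniformly on $[0,1]$. Let $\zeta=(H_{I_1}-H_{I_2})/\sqrt{kb}$. Then $E\cos u\zeta=|q_n(u)|^{2/k}$, so
$$kE(1-\cos u\zeta)\le-2\log|q_n(u)|.$$
Integrate over $u\in[0,1]$, and use $1-(\sin y)/y\ge c\min(y^2,1)$ with an absolute constant $c>0$. This yields
$$\epsilon_n:=kE\min(\zeta^2,1)\to0.$$
Hence there is an index $t_0=t_0(n)$ such that $z_t=(H_t-H_{t_0})/\sqrt{kb}$ satisfies $k\langle\min(z^2,1)\rangle\le\epsilon_n$.

Put $z'_t=z_t\mathbf 1_{|z_t|\le1}$ and $z''_t=z_t-z'_t$. Then
$$\xi_n=\sum_{i=1}^k(z'_{I_i}-\langle z'\rangle)+\sum_{i=1}^kz''_{I_i}-k\langle z''\rangle.$$
The first sum is centered with variance at most $\epsilon_n$. The second is non-zero with probability at most $\epsilon_n$. By (10), $\beta_n+k\langle z''\rangle\to0$. Since $kb\ge n/2$,
$$k|\langle z''\rangle|\le\epsilon_n\max_t|z_t|\le6\epsilon_n\bar s_n/\sqrt n.$$
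We conclude that $|s_n|\le6\epsilon_n\bar s_n+o(\sqrt n)$.

Given $\eta>0$, choose $n_0$ such that $|s_j|\le\bar s_j/2+\eta\sqrt j$ for all $j\ge n_0$. Taking the maximum over $j\le n$ gives $\bar s_n\le\bar s_{n_0}+\bar s_n/2+\eta\sqrt n$. Therefore $\bar s_n=o(\sqrt n)$. Now (b) applies, and consistency gives $\|\Phi_{\sigma^2+D_{n,b}}-\Phi_{\sigma^2}\|\to0$. This means that $D_{n,b}\to0$. □

**Proof of Theorem 3.2.** (a) Lemma A.3 gives both conditions in (2).

(b) Let $K_b(\lambda)=|\sum_{j=1}^be^{ij\lambda}|^2$, so that $K_b(\lambda)\ge4b^2/\pi^2$ for $|\lambda|\le\pi/b$. For fixed $b$, Parseval's identity gives
$$\lim_{n\to\infty}D_{n,b}=\frac1b\sum_{\lambda\ne0}|a(\lambda)|^2K_b(\lambda)\ge\frac{4b}{\pi^2}A_2(\pi/b).$$
Suppose that $A_2(\delta)$ is not $o(\delta)$. As $A_2$ is monotone, there are $c>0$ and $b_j\uparrow\infty$ for which this limit exceeds $c$. Choose increasing $n_j\ge jb_j$ with $D_{n_j,b_j}>c$. Put $b(n)=b_j$ for $n_j\le n<n_{j+1}$, and $b(n)=1$ for $n<n_1$. This is a block sequence for which (2) fails.

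(c) If MBB is consistent for some block sequence, then $s_n=o(\sqrt n)$ by Theorem 3.1(c). The function $m_t-\mu$ is even, with non-negative summable Fourier coefficients. Therefore
$$\frac{4n^2}{\pi^2}A_1(\pi/n)\le\sum_{\lambda\ne0}a(\lambda)K_n(\lambda)=\sum_{|t|<n}(n-|t|)(m_t-\mu)=n(m_0-\mu)+2\sum_{j=1}^{n-1}s_j.$$
The right-hand side is $o(n^{3/2})$, and (3) follows by the monotonicity of $A_1$. □

**Proof of Theorem 3.3.** (a) We compare the series with Gaussian white noise, using Hoeffding's device [9] of two conditionally independent copies. Let
$$e_{n,b}(u)=E\big|E^*e^{iu\widetilde R_n}-\gamma(u)\big|^2.$$
If $\widetilde R_n'$ is formed from the same data with an independent set of indices, then
$$e_{n,b}(u)=Ee^{iu(\widetilde R_n-\widetilde R'_n)}-2\gamma(u)\operatorname{Re}Ee^{iu\widetilde R_n}+\gamma(u)^2.$$
Moreover,
$$\widetilde R_n=\frac1{\sqrt{kb}}\sum_{i=1}^k(S_{I_i+b-1}-S_{I_i-1})-\frac{\sqrt{kb}}nS_n.$$
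Fix an integer $r\ge1$ and let $n/r\le b\le n$. Then $k\le r$ and $n/2\le kb\le n$. Given the indices, $\widetilde R_n$ is thus a linear combination of at most $2r+1$ variables $S_t/\sqrt n$, with coefficients bounded by $\sqrt2$. The same holds for $\widetilde R'_n$. Conditioning on the indices and applying Lemma A.4, we get
$$\Gamma_n(r):=\max_{n/r\le b\le n}\ \sup_{|u|\le r}|e_{n,b}(u)-e^\circ_{n,b}(u)|\to0.$$
Choose integers $1\le r_n\le\sqrt n$ tending to infinity so slowly that $\Gamma_n(r_n)\to0$, and put $b_0(n)=\lceil n/r_n\rceil$.

Let $b\ge b_0$ be a block sequence. The Gaussian series is regular with constant expectation, so Theorem 3.1 and Lemma A.5 give $e^\circ_{n,b}(u)\to0$ for every $u$. Hence $e_{n,b}(u)\to0$. Lemma A.1 and (1) now prove (a).

(b) We have $T_j=2^{-j/2}(S_{2^j}-2S_{2^{j-1}})$, so $T_j\xrightarrow{d}\mathcal N(0,\sigma^2)$ by Lemma A.4. Suppose that $i\to\infty$ and $j-i\to\infty$. The variable $T'_j=T_j+2^{-j/2}S_{2^{i+1}}$ differs from $T_j$ by $o_P(1)$. It involves only times after $2^{i+1}$, while $T_i$ involves only times up to $2^i$. By (5) and the continuity of the limit law,
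$$\operatorname{Cov}(\mathbf 1_{|T_i|\le x},\mathbf 1_{|T_j|\le x})\to0\qquad\text{for every }x>0.$$
For fixed $L$, only $O(J)$ pairs $i,j\le J$ have $\min(i,j,|i-j|)\le L$. Therefore
$$\frac1J\sum_{j=1}^J\mathbf 1_{|T_j|\le x}\to2\Phi_{\sigma^2}(x)-1\qquad\text{in }L^2,$$
which implies that $\hat\sigma_n\xrightarrow{P}\sigma$. By the definition of $\hat b$ and part (a),
$$\|\widetilde F_{n,\hat b}-\Phi_{\hat\sigma_n^2}\|\le\|\widetilde F_{n,b_0}-\Phi_{\hat\sigma_n^2}\|\xrightarrow{P}0.$$
Together with (1), this proves (b).

(c) By Lemma A.5, the difference $\widetilde R_n-R_n^*$, which depends on the data only, tends to zero in probability. So (a) holds for $F^*$, and the proof of (b) applies unchanged. □

**Proof of Corollary 3.1.** Necessity in (b) is contained in Theorem 3.1(c). For the other assertions we check the assumptions of Theorem 3.3(c). In both cases the roots have bounded variances and are tight by the CLT. Their expectations are therefore bounded too, so the roots are bounded in $L^2$. Finally, $Y_n$ is bounded in $L^2$ and $m_n=o(\sqrt n)$. The latter holds by boundedness in (a), and by $m_n-\mu=s_n-s_{n-1}$ in (b). □

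**Proof of Theorem 4.1.** For $z\in\mathbb R^2$, consider the real series
$$z\cdot W_t=(z_1\cos\lambda t-z_2\sin\lambda t)X_tX_{t+\tau}.$$
It is APC by (i). It is bounded in $L^{2+\eta}$, and its mixing coefficients are at most $\alpha((j-\tau)_+)$. By Proposition 2.1 it satisfies (R1) and (R2). Its asymptotic variance is a limit of quadratic forms in $z$, so it equals $z^\top\Sigma z$ for some $\Sigma$.

The expectation function of this series has mean value $z\cdot a(\lambda,\tau)$. Its Fourier coefficient at $\omega$ has modulus at most
$$\tfrac12|z|\big(|a(\lambda+\omega,\tau)|+|a(\lambda-\omega,\tau)|\big).$$
Thus (4) implies (3), and Lemma A.3 gives (2).

If $z^\top\Sigma z>0$, Theorem 3.2(a) shows that both projected roots have the limit $\mathcal N(0,z^\top\Sigma z)$. If $z^\top\Sigma z=0$, the projected root tends to zero in $L^2$, and its bootstrap variance is at most $2\langle U^2\rangle+2D_{n,b}\xrightarrow{P}0$. So the bivariate characteristic functions converge at every $z$, and Lemma A.1 applies.

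For the last assertion, fix $c>0$. Let $\mathcal E_c$ be the set of $\lambda$ for which the sum in (4), divided by $\sqrt\delta$, has upper limit greater than $c$. Given $\epsilon>0$, discard finitely many frequencies so that the measure $\nu$ on the circle with masses $|a(\omega,\tau)|$ at the remaining ones has total mass less than $\epsilon$. This does not change any of the upper limits, since the sum in (4) omits $\omega=0$.

Each $\lambda\in\mathcal E_c$ is then the center of a closed arc of radius $\delta<\epsilon$ and $\nu$-measure greater than $c\sqrt\delta$. By the $5r$-covering theorem (Mattila [12], Theorem 2.1), there are disjoint such arcs, with radii $\delta_i$, whose fivefold enlargements cover $\mathcal E_c$. Their diameters satisfy $\sum_i(10\delta_i)^{1/2}\le\sqrt{10}\,\epsilon/c$. Letting $\epsilon\to0$ shows that $\mathcal E_c$ has zero $\frac12$-dimensional measure. The exceptional set is $\bigcup_{j\ge1}\mathcal E_{1/j}$. □

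**Proof of Proposition 5.1.** (a) Choose $n_j$ increasing so fast that, with $b_j=b(n_j)$,
$$n_{j+1}\ge2n_j,\qquad4^j\le b_j\le4^{-j}n_j,\qquad\sum_{i<j}\sqrt{b_i}=o(\sqrt{b_j}).$$
Let $L_j=\lfloor n_j/(4b_j)\rfloor$. Define a function $f_j$ of period $n_j$ as follows. The last $2L_jb_j$ points of $\{1,\dots,n_j\}$ form $2L_j$ runs of length $b_j$, on which $f_j$ equals $b_j^{-1/2}$ and $-b_j^{-1/2}$ alternately. At the other points $f_j=0$. The series $m=\sum_jf_j$ converges uniformly, so $m$ is almost periodic with mean value $\mu=0$.

The sum $\sum_{t=1}^nf_j(t)$ lies in $[0,\sqrt{b_j}]$ and vanishes for $n\le n_j/2$. Hence
$$0\le\frac{s_n}{\sqrt n}\le\sum_j\mathbf 1_{n>n_j/2}\sqrt{b_j/n}\to0$$
by dominated convergence, the $j$th term being at most $\sqrt2\,2^{-j}$. Thus (S4) holds, while (S2) and (S3) are obvious.

Now take $n=n_j$. The functions $f_i$ with $i>j$ vanish on $\{1,\dots,n_j\}$. Those with $i<j$ contribute $o(\sqrt{b_j})$ to each block sum, uniformly. A block starting at offset $r\in\{0,\dots,b_j-1\}$ in one of the first $2L_j-1$ runs has $f_j$-sum $\pm\sqrt{b_j}(1-2r/b_j)$. Such blocks make up a proportion tending to $1/2$. Among the other blocks, at most $b_j$ have a non-zero $f_j$-sum, and that sum is at most $\sqrt{b_j}$ in modulus. Therefore
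$$D_{n_j,b_j}\to\frac12\int_0^1(1-2y)^2dy=\frac16.$$
By Theorem 3.1(b), the bootstrap law tends to $\mathcal N(0,7/6)$ along $n_j$, whereas the true limit is $\mathcal N(0,1)$.

(b) Let $\kappa_j=\inf_{n\ge2^j}n/b(n)$, and let $r_j$ be the largest power of two not exceeding $\min(2^j,\sqrt{\kappa_j})$. Then $r_j$ is non-decreasing and tends to infinity. Also $r_Jb/n\to0$, where $J=\lfloor\log_2n\rfloor$.

For $j\ge0$, divide the integers in $(2^j,2^{j+1}]$ into $r_j$ intervals of length $\ell_j=2^j/r_j$, called cells. On each cell, take an orthonormal basis $e_0,\dots,e_{\ell_j-1}$ of $\mathbb R^{\ell_j}$ with $e_0$ constant, and put $X=\sum_i\zeta_ie_i$. The coefficients are independent, within and between cells. Each is symmetric with variance one, and its modulus takes a single non-zero value, with
$$P(\zeta_0\ne0)=r_j^{-1/2},\qquad P(\zeta_i\ne0)=4^{-j}\quad(i\ge1).$$
For $t\le1$, let $X_t$ be i.i.d. $\mathcal N(0,1)$, independent of the cells. The resulting variables are uncorrelated, with mean zero and variance one.

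*Mixing.* At most one cell meets both $\{s\le t\}$ and $\{s\ge t+\tau\}$, and for that cell $2^j>\tau$. Replacing its values by zero makes the past and the future independent. This alters the series with probability at most $r_j^{-1/2}+2^{-j}$. Hence
$$\alpha(\tau)\le3\sup_{j:\,2^j>\tau}(r_j^{-1/2}+2^{-j})\to0.$$

*The CLT.* Let $X'$ consist of the terms $\zeta_0e_0$, with $X'_1=0$. Since $\sum_j2^j4^{-j}<\infty$, the Borel–Cantelli lemma shows that almost surely $X_t=X'_t$ for all but finitely many $t\ge1$. The sum $\sum_{t=1}^nX'_t$ has variance $n+o(n)$. It consists of independent centered contributions of the cells, bounded by $\max_{j\le J}2^{j/2}r_j^{-1/4}=o(\sqrt n)$. Lindeberg's theorem gives (1) with $\sigma^2=1$.

*The bootstrap variance.* Let $U'_t$ be the normalized block sums of $X'$. Summing over the cells $\mathcal C$, we have
$$EU_t'^2=\frac1b\sum_{\mathcal C}\frac{|\mathcal C\cap[t,t+b)|^2}{|\mathcal C|}\le1.$$
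For $\epsilon n\le t\le N$, every cell meeting the block has length at least $\epsilon n/(2r_J)$. Then $EU_t'^2\le2r_Jb/(\epsilon n)\to0$. As $\epsilon>0$ is arbitrary, $E\langle U'^2\rangle\to0$. Finally,
$$E^*R_n^{*2}\le\langle U^2\rangle\le2\langle U'^2\rangle+\frac2b\Big(\sum_{t\ge1}|X_t-X'_t|\Big)^2\xrightarrow{P}0.\qquad\square$$

## References

[1] Calhoun, G. (2018). Block bootstrap consistency under weak assumptions. *Econometric Theory* **34** 1383–1406.

[2] Corduneanu, C. (1989). *Almost Periodic Functions*. New York: Chelsea.

[3] Dehay, D. and Dudek, A.E. (2017). Bootstrap for the second-order analysis of Poisson-sampled almost periodic processes. *Electron. J. Stat.* **11** 99–147.

[4] Dehay, D., Dudek, A. and Leśkow, J. (2014). Subsampling for continuous-time almost periodically correlated processes. *J. Statist. Plann. Inference* **150** 142–158.

[5] Denker, M. (1986). Uniform integrability and the central limit theorem for strongly mixing processes. In *Dependence in Probability and Statistics* (E. Eberlein and M.S. Taqqu, eds.). Boston: Birkhäuser.

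[6] Feller, W. (1971). *An Introduction to Probability Theory and Its Applications* **II**, 2nd ed. New York: Wiley.

[7] Gonçalves, S. and White, H. (2002). The bootstrap of the mean for dependent heterogeneous arrays. *Econometric Theory* **18** 1367–1384.

[8] Hall, P. and Heyde, C.C. (1980). *Martingale Limit Theory and Its Application*. New York: Academic Press.

[9] Hoeffding, W. (1952). The large-sample power of tests based on permutations of observations. *Ann. Math. Statist.* **23** 169–192.

[10] Künsch, H. (1989). The jackknife and the bootstrap for general stationary observations. *Ann. Statist.* **17** 1217–1241.

[11] Liu, R.Y. and Singh, K. (1992). Moving blocks jackknife and bootstrap capture weak dependence. In *Exploring the Limits of Bootstrap* (R. LePage and L. Billard, eds.) 225–248. New York: Wiley.

[12] Mattila, P. (1995). *Geometry of Sets and Measures in Euclidean Spaces*. Cambridge: Cambridge Univ. Press.

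[13] Peligrad, M. and Shao, Q.-M. (1994). Self-normalized central limit theorem for sums of weakly dependent random variables. *J. Theoret. Probab.* **7** 309–338. (The estimator $\hat\sigma_n$ of Section 3 adapts their idea of estimating $\sigma$ by averaging over a logarithmic time scale.)

[14] Radulović, D. (1996). The bootstrap of the mean for strong mixing sequences under minimal conditions. *Statist. Probab. Lett.* **28** 65–72.

[15] Radulović, D. (2012). Necessary and sufficient conditions for the moving blocks bootstrap central limit theorem of the mean. *J. Nonparametr. Stat.* **24** 343–357.

[16] Rio, E. (2000). *Théorie asymptotique des processus aléatoires faiblement dépendants*. Berlin: Springer.

[17] Synowiecki, R. (2007). Consistency and application of moving block bootstrap for non-stationary time series with periodic and almost periodic structure. *Bernoulli* **13** 1151–1178.

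[18] Tewes, J., Politis, D.N. and Nordman, D.J. (2019). Convolved subsampling estimation with applications to block bootstrap. *Ann. Statist.* **47** 468–496.
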